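\documentclass[aps,a4paper,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Random Field Ising Model in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero temperature hysteresis loop of the Gaussian random field Ising model is determined on the hypercubic lattice in the limit of large dimension. Throughout the ordered range of mean field theory the loop becomes a rectangle, and the coercive field tends to the exchange constant $J$. On a Bethe lattice of the same coordination number, the coercive field grows in proportion to the dimension.
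\end{abstract}

\maketitle

\section{Introduction}

A disordered magnet at low temperature is held in one of a great many metastable states. The field needed to reverse it depends on how these states lose their stability. The random field Ising model with zero temperature dynamics is the standard setting for this problem~\cite{sethna}. Its exact hysteresis loops, reviewed by Shukla~\cite{shukla}, are confined to chains, Bethe lattices and the infinite range model. None of these allows a compact domain to nucleate and then grow in several directions. This raises some natural questions. Does the loop of a periodic lattice approach that of a Bethe lattice when the coordination number is large? If not, where does the magnetization reverse? Does the field difference $2J$, which closes minor loops on a Bethe lattice, retain any meaning?

We answer these questions for the hypercubic lattice. As its dimension $d$ increases, with disorder proportional to $d$, the magnetization reverses at $h=J$ in increasing field and at $h=-J$ in decreasing field. The major loop thus has width $2J$, although the exchange and random fields acting on a spin are both of order $dJ$. The result is stated in the next section, and is proved in the sections that follow a short account of earlier work.

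\section{The Model}

Each site $x\in\Z^d$ carries a spin $S_x=\pm1$ and a quenched field $h_x$. The fields are independent and Gaussian, with mean zero and variance $\sigma^2$. In an applied field $h$ the Hamiltonian is
\begin{equation}
H=-J\sum_{\langle xu\rangle}S_xS_u-\sum_x(h_x+h)S_x,\qquad J>0 .
\end{equation}
On the lower half of the hysteresis loop all spins start down, and a spin turns up when its net field is non-negative. The final state does not depend on the order of the flips. Let $m(h)$ be its mean magnetization on the infinite lattice. The upper half of the loop is $-m(-h)$.

We put $\sigma=2dJs$, with $s$ fixed and $0<s<\sqrt{2/\pi}$. In this range the mean field equation $m=2\Phi(m/s)-1$ has one positive root $m_0$. Here $\Phi$ is the standard normal distribution function.

\begin{theorem}\label{main}
For every fixed applied field $h\ne J$,
\begin{equation}
\lim_{d\to\infty}m(h)=\begin{cases}-m_0,&h<J,\\ +m_0,&h>J.\end{cases}
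\end{equation}
\end{theorem}

From now on $J=1$. The spin at $x$ turns up once it has $\theta_x=\lceil d-(h+h_x)/2\rceil$ up neighbors. The set $\cP$ of up spins is the smallest set closed under this rule. For integer $t$ we have $\Pb(\theta_x\le t)=F(t)$, where
\begin{equation}
F(t)=\Phi\big((h+2t-2d)/\sigma\big).
\end{equation}
On $[-4d,4d]$ the function $F$ stays away from $0$ and $1$, and $F'$ is of exact order $1/d$. Everywhere, $F''=O(d^{-2})$ and $F'''=O(d^{-3})$.

Constants $C$, and those implied by $O(\cdot)$, depend only on $s$ and $h$, and $d$ is taken large. We write $u\sim x$ for neighbors, $|x|$ for the maximum norm, and $Ag(x)=(2d)^{-1}\sum_{u\sim x}g(u)$. Distances refer to the maximum norm unless they are counted in steps. We fix
\[
K=30,\quad r=33,\quad M=\lceil e^{d^2}\rceil,\quad V=\{v\in\Z^d:0<|v|\le2r\}.
\]
The $K$-step transition probabilities of the random walk are at most the return probability, so $A^K(x,u)\le Cd^{-15}$.

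Two standard inequalities will be used. Freedman's inequality~\cite{freedman} states that a martingale starting at zero, with increments bounded by $C$ and total conditional variance at most $v$, exceeds $t$ in absolute value with probability at most $2\exp[-t^2/(2v+2Ct)]$. The Efron--Stein inequality~\cite{efron} bounds the variance of a function of independent variables by the sum of the mean square changes caused by resampling them one at a time.

\section{Relation to Earlier Work}

Dhar, Shukla and Sethna~\cite{dhar} solved the model on a Bethe lattice of coordination number $z$, and found a jump at low disorder for $z\ge4$. The minor loops were obtained in~\cite{minor}. Illa, Shukla and Vives~\cite{illa} showed that for $\sigma=zJs$ and $z\to\infty$ the solution approaches the mean field loop. For $s<\sqrt{2/\pi}$ the jump then occurs at a spinodal field proportional to $zJ$.

Periodic lattices differ because of bootstrap percolation, as Sabhapandit, Dhar and Shukla~\cite{sabha} pointed out. M\"uller and Silva~\cite{muller}, and Nandi, Biroli and Tarjus~\cite{nandi}, argued that reversal starts from rare droplets and takes place at a depinning field. The latter work concludes, on physical grounds and from the limit $\sigma\to0$, that mean field theory misplaces the transition in every finite dimension. It does not determine the transition line. The closest rigorous result is that of Ding, Yang and Zhuang~\cite{ding}. They show that as $\sigma\to0$ the reversal field tends to $2J\sqrt d/(1+\sqrt d)$ for $d=2,3$, and they prove the corresponding lower bound for all $d$. Theorem~\ref{main} concerns disorder as strong as the total exchange field, up to the mean field critical value.

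Several ideas below come from other problems. Spatially coupled mean field systems are known to switch at the Maxwell point instead of the spinodal~\cite{kudekar,hassani}. This suggests a coercive field $o(d)$ on $\Z^d$, and our task is to find its value on the scale $J$. We grow domains face by face as Schonmann~\cite{schonmann} did. Growth of this kind among obstacles was studied by Gravner and Holroyd~\cite{gravner}. We control obstacles by the erosion principle of Toom~\cite{toom} and a hierarchy of clusters in the manner of G\'acs and Reif~\cite{gacs}. The comparison of a profile with its translates is familiar from the theory of plane-like minimizers~\cite{caffarelli}. All the forms of these ideas that we need are proved here.

\section{Width of the Loop}

An inequality valid in every dimension prevents the loop from being narrower than $2J$.

\begin{lemma}\label{dual}
If $h+h'<2$, then $m(h)+m(h')\le4/(\sigma\sqrt{2\pi})$.
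\end{lemma}

\pf Run the dynamics with fields $h+h_x$, and again with fields $h'-h_x$, using parallel updates. Denote the thresholds by $\theta,\theta'$ and the final sets by $\cP,\cP'$. Let $I=\cP\cap\cP'$. Since $\theta_x+\theta'_x$ is an integer greater than $2d-1$, it is at least $2d$.

For $x\in I$ and $u\sim x$, let $n(x,u)$ be the number of runs in which $u$ turns up strictly before $x$. Then $\sum_un(x,u)\ge\theta_x+\theta'_x$. If $u\notin I$ we have $n(x,u)\le1$. If $u\in I$ we have $n(x,u)+n(u,x)\le2$. Translation invariance gives $\E[\one_I(x)\sum_un(x,u)]\le2d\,\Pb(x\in I)$. Hence $\theta_x+\theta'_x=2d$ almost surely on $I$.

Fix all fields except $h_x$. The values of $h_x$ for which $x\in I$ form an interval, since one run is increasing in $h_x$ and the other decreasing. As a function of $h_x$, the sum $\theta_x+\theta'_x$ has period $2$ and average $2d+1-(h+h')/2>2d$. So the interval almost surely has length at most $2$, and $\Pb(x\in I)\le2/(\sigma\sqrt{2\pi})$. Finally $m(h)+m(h')\le2\Pb(x\in I)$. \done

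The real work is to show that a field just above $J$ suffices for reversal. We first construct a deterministic domain that can sustain itself at such a field. We then show that the true state can be compared with its translates, one after another, until they cover nearly all of the lattice.

\section{Domains}

A profile is a function $X:\Z^d\to[-d,3d]$. One may think of $X_x$ as an effective number of up neighbors of $x$. Put $\phi_x=F(X_x)$, $f_x=F'(X_x)$, $k_x=F''(X_x)/F'(X_x)$ and
\begin{equation}\label{b}
\gamma_x=\tfrac12k_x\sum_{u\sim x}\phi_u(1-\phi_u),\qquad
b_x=\sum_{u\sim x}\phi_u-\phi_x\sum_{u\sim x}f_u+\gamma_x-X_x .
\end{equation}
Mean field theory would keep only the first and last terms of $b_x$. The other two are of order one. They are the reaction and variance corrections familiar from the cavity method.

Let $p_\pm=(1\pm m_0)/2$. If $h>1$, set $\delta=(h-1)/8$ and $p_*=p_+$. If $h\le1$, set $\delta=1$ and $p_*=p_-$.

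\begin{lemma}\label{profile}
There is a profile $X$ with the following properties.

(a) $b_x\ge\delta$ at every site.

(b) $X_x\le-d+1$ for $|x|>M/2$.

(c) $A^KX(x_0)\ge2d(p_*-o(1))$ at some site $x_0$.

(d) For every site $x$ and coordinate $i$ there is a $v\in V$ with $v_i=0$ such that $X_{u+v}=X_u=X_{u-v}$ for all but $Cd^2$ of the sites $u$ with $|u-x|\le r$.
\end{lemma}

\pf {\it A variational problem.} Let $\psi(p)=F'(F^{-1}(p))=(2/\sigma)\Phi'(\Phi^{-1}(p))$, and
\[
B(p,p')=pp'+\tfrac12\psi(p)p'(1-p')+\tfrac12\psi(p')p(1-p),\qquad
\Theta(p)=\int_{1/2}^p\big(F^{-1}(t)+\tfrac12+2\delta\big)dt .
\]
Take a cube $\Omega$ of side $R=d^2$ containing the origin, and set $\rho_x=F(-d)$ outside it. Choose the values $\rho_x\in[F(-d),F(3d)]$ inside so as to maximize
\[
\sum_{\langle xu\rangle\ {\rm meeting}\ \Omega}B(\rho_x,\rho_u)-\sum_{x\in\Omega}\Theta(\rho_x).
\]
The derivative in $\rho_x$ points inward at both ends of the allowed range. Therefore $X^0_x=F^{-1}(\rho_x)+\frac12$ satisfies, for $x\in\Omega$,
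\begin{equation}\label{euler}
X^0_x+2\delta=\sum_{u\sim x}\Big[\rho_u+(\tfrac12-\rho_x)\psi(\rho_u)+\tfrac12\psi'(\rho_x)\rho_u(1-\rho_u)\Big].
\end{equation}
For the profile $X^0$ we have $\phi=\rho+\frac12\psi(\rho)+O(d^{-2})$, $f=\psi(\rho)+O(d^{-2})$ and $k=\psi'(\rho)+O(d^{-2})$. Substitution in (\ref{b}) gives $b_x=2\delta+O(1/d)$ in $\Omega$. Outside $\Omega$ we have $X^0_x=-d+\frac12$ and $b_x\ge d-C$.

The mixed derivative of $B$ is $1+O(1/d)>0$, so $2B(p,p')\le B(p,p)+B(p',p')$. Put $g(p)=dB(p,p)-\Theta(p)$. Comparison with a constant $\rho$ in $\Omega$ shows that the average of $g(\rho_x)$ over $\Omega$ is at least $\max g-Cd/R$. Explicitly,
\begin{equation}\label{g}
g(p)=\Big[\frac d2-d\,p(1-p)\big(1-\psi(p)\big)-\frac\sigma2\int_{1/2}^p\Phi^{-1}\Big]
+\Big(\frac{h-1}2-2\delta\Big)\Big(p-\frac12\Big).
\end{equation}
The bracket is symmetric under $p\to1-p$. Divided by $d$, it converges uniformly to a function whose only maxima are $p_\pm$. So the average of $\rho$ over $\Omega$ is at least $p_--o(1)$.

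If $h>1$, the coefficient of $p-\frac12$ in (\ref{g}) is $2\delta>0$. Let $\bar p\ge\frac12$ maximize the bracket, so that $\bar p\to p_+$. Then $g(p)\le g(\bar p)+2\delta(p-\bar p)$, and the average of $\rho$ is at least $\bar p-C/d$.

In either case (\ref{euler}) shows that the average of $X^0$ over $\Omega$ is at least $2d(p_*-o(1))$. The same holds for $A^KX^0$, because a walk of $K$ steps from a uniform site of $\Omega$ leaves it with probability at most $K/R$. Now round $X^0$ to a multiple of $1/d$. It then takes at most $4d^2$ values, has its minimum outside $\Omega$, and satisfies (a)--(c).

{\it Enlarging the domain.} Let $\mathcal V=\{v\in\Z^d:0<|v|\le4R\}$, $N_0=d!\,(4R)^d$ and $t_0=10dRN_0$. Consider the Minkowski sum of segments $\mathcal Z=t_0\sum_{v\in\mathcal V}[-v,v]$. Its support function is $\chi(a)=t_0\sum_v|a\cdot v|$. Its facets have integer normals of norm at most $N_0$, given by cofactors. Define
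\[
X_u=\max_{z\in\mathcal Z\cap\Z^d}X^0_{u-z}.
\]
The quantity $b_x$ is increasing in each neighboring value $X_u$, with derivative $f_u(1+O(1/d))$. So (a) survives taking a maximum. Property (b) holds because $\mathcal Z$ has diameter $\exp O(d\ln d)$, and (c) holds because $X\ge X^0$.

To prove (d), let $Q$ be the set of sites within distance $2R$ of $x$. We may assume that some $z_0\in Q$ lies in $\mathcal Z$, since otherwise $X$ is constant near $x$. Call a facet normal $a'$ active if $a'\cdot z>\chi(a')$ for some $z\in Q$. For two active normals,
\[
\chi(a'+a'')\ge(a'+a'')\cdot z_0>\chi(a')+\chi(a'')-8dRN_0 .
\]
If $a'\cdot v$ and $a''\cdot v$ had opposite signs for some $v\in\mathcal V$, the left side would be at most $\chi(a')+\chi(a'')-2t_0$, which is impossible.

Let $a$ be a small generic perturbation of the sum of the active normals. For $v\in\mathcal V$ we then have $a\cdot v\ne0$, and $a\cdot v<0$ implies $a'\cdot v\le0$ for every active $a'$. It follows that $\mathcal Z\cap Q$ has the form $\{z\in Q:a\cdot z\le\alpha\}$. Thus, for $|u-x|\le3r$, the value $X_u$ is a monotone step function of $a\cdot u$ with at most $4d^2$ steps.

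Choose $v\in V$ with $v_i=0$ to minimize $|a\cdot v|$. If $X_{u\pm v}\ne X_u$, then $a\cdot u$ lies in a half-open interval of length $|a\cdot v|$ adjacent to a step. By minimality, each such interval holds at most one site with $|u-x|\le r$ for each value of $u_i$. This gives (d). \done

\section{Fluctuations}

It is convenient to add rare seeds, which will be removed at the end. Mark each site with an arbitrary probability $p>0$, independently of everything else, and turn the marked spins up at the start. Let $c_x$ be the final number of up neighbors of $x$.

The dynamics learns about the thresholds gradually, and we formalize this as an {\it exploration}. Every site has an integer level $c_u$, initially $-4d$, and all that is known about $\theta_u$ is $\min(\theta_u,c_u+1)$. The exploration repeatedly selects a site, using what is known and any independent randomness, and raises its level by one, never above $2d$. It may stop at any time. For given marks the dynamics is an exploration: raise $c_u$ whenever it is smaller than the number of neighbors that are marked or known to satisfy $\theta\le c$. If no site is neglected forever, the final levels are the numbers of up neighbors.

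The final levels at distant sites are not independent. The following fact takes the place of independence.

\begin{lemma}\label{product}
Let $g_1,\dots,g_n$ be bounded non-negative functions of the thresholds and final levels in disjoint finite sets. If $\E g_j\le a_j$ for every exploration, then $\E\prod g_j\le\prod a_j$ for every exploration.
\end{lemma}

\pf Let $s_j$ be the largest conditional expectation of $g_j$ that can be reached from the current state of the $j$th set. It is defined by a finite backward induction, and its initial mean is at most $a_j$. A step affects at most one $s_j$ and does not increase it on average. So $\prod s_j$ is a bounded supermartingale. Given all that has been revealed at the end, the thresholds are still independent. The conditional expectation of $\prod g_j$ therefore factorizes, and is at most $\prod s_j$. \done

We now write each spin as a smooth function of its level plus a martingale. Define
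\[
\Lambda_u(t)=\int_{-\infty}^t\one[\theta_u\ge\lceil\tau\rceil]\,
\frac{F(\lceil\tau\rceil)-F(\lceil\tau\rceil-1)}{1-F(\lceil\tau\rceil-1)}\,d\tau,\qquad
\mu_u(n)=\one[\theta_u\le n]-\Lambda_u(n).
\]
For $t\le4d$ the function $\Lambda_u$ is bounded and non-decreasing, with slope at most $C/d$. Its mean interpolates $F$ linearly between the integers, so $\E\Lambda_u(t)=F(t)+O(d^{-2})$. Each time an exploration raises $c_u$, the change in $\mu_u(c_u)$ has conditional mean zero and conditional variance at most $C/d$.

Take the profile $X$ of Lemma~\ref{profile}, or a translate of it. Put $w=d^{0.6}$, $n_u^-=\lfloor X_u-w\rfloor$ and $n_u^+=\lceil X_u+w\rceil$. For a real function $\beta$ on the lattice, let
\begin{equation}\label{psi}
\Psi(\beta)_x=\sum_{u\sim x}\big[\mu_u(c_u\wedge n_u^+)+\Lambda_u(\beta_u\wedge n_u^+)\big],
\end{equation}
where $\wedge$ denotes the minimum. The terms $\mu_u$ are evaluated at the final levels and are regarded as quenched noise. The true dynamics obeys $c\ge\Psi(c)$. Moreover there is a constant $\lambda\ge1$ such that
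\begin{equation}\label{lip}
\Psi(\beta')\ge\Psi(\beta)-\lambda A(\beta\wedge n^+-\beta')_+\quad\hbox{for all }\beta,\beta'.
\end{equation}

Next we build an approximate solution of $\beta=\Psi(\beta)-b$. Put $\zeta_u=\mu_u(n_u^-)+\Lambda_u(X_u)-\phi_u$ and
\[
\beta^0_x=X_x-\gamma_x+\sum_{u\sim x}\zeta_u,\qquad
\beta^1=\Psi(\beta^0)-b,\qquad\beta^2=\Psi(\beta^1)-b .
\]
Define $\hat\beta^1$ and $\hat\beta^2$ in the same way from $\beta^0$, but with $c_u$ replaced by $\max(c_u,n_u^-)$ in (\ref{psi}). Finally let
\[
T_x=\Big|\Psi(X)_x-\sum_{u\sim x}\phi_u\Big|,\qquad
W_x=|\hat\beta^2_x-\hat\beta^1_x|+d\,\big(T_x+|\beta^1_x-X_x|-d^{0.55}\big)_+ .
\]
The variable $W_x$ is at most $Cd^2$, and depends only on the thresholds and levels within three steps of $x$.

\begin{lemma}\label{local}
For every exploration, $\E W_x\le Cd^{-0.05}$.
\end{lemma}

\pf The $\zeta_u$ are independent, have mean $O(d^{-2})$, and equal $\one[\theta_u\le n_u^-]-\phi_u+O(w/d)$. Hence $\Delta_x=\beta^0_x-X_x$ satisfies
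\[
\E\Delta_x=-\gamma_x+O(1/d),\qquad
\E\Delta_x^2=\sum_{u\sim x}\phi_u(1-\phi_u)+O(w),\qquad\E|\Delta_x|^3=O(d^{3/2}).
\]
Let $\nu_u=\mu_u(\max(c_u,n_u^-)\wedge n_u^+)-\mu_u(n_u^-)$ and $N_x=\sum_{u\sim x}\nu_u$. Even if all the variables $\min(\theta_u,n_u^-+1)$ are revealed in advance, the $\nu_u$ are final values of orthogonal martingales, each with total conditional variance at most $Cw/d$.

By Freedman's inequality, the events $T_x>d^{0.54}$, $|\Delta_x|>d^{0.54}$ and $|N_x|>d^{0.35}$ have probability at most $\exp(-d^{0.07})$. They contribute negligibly to every expectation below. Since $|\beta^1-X|\le\lambda A|\Delta|+T+C$, this disposes of the second term of $W_x$.

For the first term, put $Y_u=\Lambda_u(\beta^0_u\wedge n_u^+)-\Lambda_u(X_u)$. The definition (\ref{b}) gives the identity
\[
\hat\beta^1_x-\beta^0_x=G_x+N_x,\qquad G_x=\sum_{u\sim x}(Y_u+\phi_xf_u).
\]
Since $\beta^0_z$ is independent of $\theta_z$, Taylor's formula gives
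\[
\E Y_z=f_z\,\E\Delta_z+\tfrac12k_zf_z\,\E\Delta_z^2+O(d^{-3/2})=O(d^{-1.4}).
\]
The leading terms cancel by the choice of $\gamma_z$. Conditioning on $\theta_u>n_u^-$ at a neighbor $u$ of $z$ shifts the mean of $\Delta_z$ by $-\phi_u+O(w/d)$. The same calculation then gives the conditional mean $-\phi_uf_z+O(d^{-1.4})$ for $Y_z$. Therefore
\begin{equation}\label{mean}
\E G_u=O(1),\qquad\E[G_u\mid\theta_u>n_u^-]=O(d^{-0.4}).
\end{equation}

We have $\E Y_z^2\le C/d$, and resampling a threshold next to $z$ changes $Y_z$ by at most $C/d$. Resampling a threshold zero, one or two steps from $u$ thus changes $G_u$ by $O(1)$, $O(d^{-1/2})$ or $O(d^{-1})$ in root mean square. The Efron--Stein inequality gives $\E G_u^2\le C$.

Now linearize. Let $\kappa_u=f_u\one[\theta_u>n_u^-]/(1-\phi_u)$. On $[X_u-w,X_u+w]$ the slope of $\Lambda_u$ differs from $\kappa_u$ by at most $(C/d)(w/d+\one[n_u^-<\theta_u\le n_u^+])$. This bound has mean $O(d^{-1.4})$, and we apply it when $|G_u|\le d^{0.35}$. Otherwise we use the slope bound $C/d$ together with $\E[|G_u|;|G_u|>d^{0.35}]\le Cd^{-0.35}$. The result is
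\[
\E\Big|\hat\beta^2_x-\hat\beta^1_x-\sum_{u\sim x}\kappa_u(G_u+N_u)\Big|\le Cd^{-0.05}.
\]

In $\sum_u\kappa_uN_u$ the coefficient of $\nu_x$ is $O(1)$. At most $2d^2$ other $\nu_z$ appear, each with coefficient $O(1/d)$. These coefficients depend only on the variables revealed in advance, so the sum has mean square $O(w/d)$.

The sum $\sum_u\kappa_uG_u$ has mean $O(d^{-0.4})$ by (\ref{mean}). Resampling a threshold $j$ steps from $x$ changes it in root mean square by
\[
O(d^{-1/2}),\quad O(d^{-1}),\quad O(d^{-3/2}),\quad O(d^{-2})\qquad\hbox{for }j=0,1,2,3 .
\]
Here we used that there are at most two walks of length two to a site two steps away, at most $6d$ walks of length three to a neighbor, and at most six to a site three steps away. There are $O(d^j)$ sites $j$ steps from $x$, so the variance is $O(1/d)$. \done

We can now say when the true state has caught up with a domain centered at $y$. For the profile $X(\cdot-y)$, define the shortfall
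\[
e=(\beta^1\wedge n^+-c)_+ .
\]
It vanishes more than $M/2$ from $y$, because there $n^+<0\le c$. Put $\eta=\delta\lambda^{-K}$. Call $y$ {\it occupied} if $A^Ke\le\eta/2$ everywhere. Call $y$ {\it good} if $A^KW\le d^{-0.04}$ at all sites within $M/2+5K$ of $y$, and {\it bad} otherwise. A set is {\it separated} if its points are more than $2M$ apart.

\begin{lemma}\label{rule}
Let $q=\exp(-d^4)$.

(i) Given the marks, a finite separated set $S$ is entirely bad with probability at most $q^{|S|}$.

(ii) If all sites within $M$ of $y$ are marked, then $y$ is occupied.

(iii) Let $y$ be good. Suppose that for some coordinate $i$, and every $v\in V$ with $v_i=0$, one of $y\pm v$ is occupied. Then $y$ is occupied.

(iv) If $y$ is good and occupied, then $A^Kc\ge A^KX(\cdot-y)-2d^{0.55}$ everywhere.
\end{lemma}

\pf (i) Divide the lattice into $n\le(2d+1)^6$ classes, such that sites in one class are more than six steps apart. Every term $d^6nA^K(x,u)W_u$ is at most $C/d$. H\"older's inequality over the classes, followed by Lemmas~\ref{product} and~\ref{local}, gives
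\[
\E\exp\big(d^6A^KW(x)\big)\le\exp(Cd^{5.95})
\]
for every exploration. So $A^KW(x)>d^{-0.04}$ has probability at most $\exp(-d^5)$. There are $\exp O(d^3)$ relevant sites $x$, and hence $y$ is bad with probability at most $q$. This event depends only on sites within $M$ of $y$, and Lemma~\ref{product} applies again.

(ii) In this case $c=2d$ wherever $e$ could be nonzero. Also $n^+<2d$, because $b\ge0$ and $\phi$ stays away from $1$.

(iii) and (iv). Fix a site $x$. By Lemma~\ref{profile}(d) there is an occupied $y\pm v$ whose profile agrees with that of $y$ at all but $Cd^2$ sites within $r$ of $x$. The shortfall at a site depends on the profile only within two steps. So the two shortfalls differ at no more than $Cd^4$ sites within $K$ steps of $x$, and by $O(d)$ at each. The two values of $A^Ke(x)$ differ by $O(d^{-10})$. Thus $A^Ke\le\eta$ everywhere for the profile centered at $y$. The same is of course true under the hypothesis of (iv).

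We first obtain a crude bound on $e^0=(X-c)_+$, writing $X$ for the translated profile. Since $e^0\le e+|\beta^1-X|$ and $y$ is good, $A^Ke^0\le2d^{0.55}$ everywhere. This proves (iv). By (\ref{lip}) and $b\ge0$ we have $e^0\le\lambda Ae^0+T+C$. Iterating $K$ times gives
\[
e^0\le Cd^{0.55}+\frac Cd\sum_{j<K}A^jW .
\]
If $c_u<n_u^-$, then $e^0_u>w$. Hence $\one[c<n^-]\le C(dw)^{-1}\sum_{j<K}A^jW$. Only these sites distinguish the hatted quantities from the others, and so
\[
|\beta^2-\beta^1|\le W+Cd\,A^2\one[c<n^-]\le W',\qquad W'=2\sum_{j\le K+1}A^jW .
\]

Now $c\ge\Psi(c)\ge\Psi(\beta^1)-\lambda Ae=\beta^2+b-\lambda Ae$. Since $b\ge\delta$,
\begin{equation}\label{short}
e\le(\lambda Ae+W'-\delta)_+ .
\end{equation}
Drop $\delta$ and iterate to get $\lambda Ae\le\sum_{1\le j<K}\lambda^jA^jW'+\lambda^KA^Ke$. The last term is at most $\delta$. Substitution in (\ref{short}) cancels it, and leaves $e\le\sum_{j<K}\lambda^jA^jW'$. As $y$ is good, $A^Ke\le Cd^{-0.04}\le\eta/2$ within $M/2+K$ of $y$. Farther away it is zero. \done

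\section{Nucleation and Growth}

The rule (iii) does not let a finite domain grow by itself. Every new face needs a seed, and seeds may be far rarer than bad sites. Growth succeeds because the rule works within any coordinate hyperplane, which allows holes to close.

\begin{lemma}\label{growth}
For every $p>0$, the origin is good and occupied with probability at least $1-1/d$.
\end{lemma}

\pf Only (i)--(iii) of Lemma~\ref{rule} are used. Let $\mathcal E$ be an event described in terms of the marks and the bad set. For each configuration of marks choose, measurably, a family of finite separated sets, at least one of which is entirely bad whenever $\mathcal E$ occurs. The empty set is allowed. The {\it cost} of $\mathcal E$ is the infimum of $\E\min(1,\sum_Sq^{|S|})$ over such choices. By (i), probability is at most cost. Cost is countably subadditive. It is submultiplicative for events determined in finite regions more than $2M$ apart, since we may take unions of sets from the several families.

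{\it Clusters of bad sites.} Put $L_n=M^{2(n+1)^2}$. Let $E_0$ be the bad set. Let $E_{n+1}$ consist of the $y\in E_n$ for which some $y'\in E_n$ has $L_n<|y-y'|\le L_{n+1}/10$. The event $y\in E_n$ is determined within $L_n/5$ of $y$. Its cost $q_n$ obeys $q_{n+1}\le L_{n+1}^dq_n^2$. Since $\ln L_n=O((n+1)^2d^2)$, we get $q_n\le\exp(-2^nd^4/2)$.

The set $\Gamma_n=E_n\setminus E_{n+1}$ splits into clusters of diameter at most $L_n$, more than $L_{n+1}/10$ apart. Let $H_n$ be the union over $j<n$ of the $2L_j$-neighborhoods of $\Gamma_j$, and let $D=\bigcup_nH_n$. Almost surely $D$ contains every bad site, and
\begin{equation}\label{D}
\Pb(0\in D)\le\sum_n(5L_n)^dq_n\le1/d .
\end{equation}
It suffices to show that every site is occupied or lies in $D$.

{\it Directed paths.} A {\it half} is a set $U\subset V$ containing exactly one of each pair $\pm v$. It is {\it linear} if $a\cdot v<0$ on $U$ for some $a$. In that case take a vertex of the polyhedron $\{a:a\cdot v\le-1\hbox{ on }U\}$. Cramer's rule shows that $\sum|a_i|\le M$. A $U$-path is a path with steps in $U$. Since $a\cdot x$ falls by at least one at each step, a set of diameter $t$ contains at most $Mt+1$ points of the path. We claim:

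\smallskip
\noindent$(*)$ A $U$-path with at most $8ML_n$ points has fewer than $L_n/M$ points within $M$ of $H_n$.
\smallskip

Each such point lies in the $3L_j$-neighborhood of a cluster of $\Gamma_j$, for some $j<n$. Each neighborhood contains at most $8ML_j$ points of the path. For fixed $j$ these neighborhoods are more than $L_{j+1}/20$ apart, so the path visits at most $161M^2L_n/L_{j+1}$ of them. The total is at most $1288M^3L_n\sum_jL_j/L_{j+1}$, which is less than $L_n/M$.

{\it Shadows of bad sites.} For a linear half let $U_i=\{v\in U:v_i=0\}$. Starting from a given set, repeatedly add any $y$ such that $y+U_i$ meets the current set for every $i$. Let $D_U$ be the closure of $E_0$ under this operation, and $D^n$ the closure of $E_0\setminus E_n$. We show by induction that $D^n\subset H_n$. This gives $D_U\subset D$.

The case $n=0$ is empty. For the inductive step, suppose that some point of $D^{n+1}\setminus D^n$ is more than $2L_n$ from $\Gamma_n$. Let $y$ be such a point added at the earliest stage in the formation of $D^{n+1}$.

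For each $i$ we follow a $U$-path from $y$ through ever earlier points of $D^{n+1}\setminus D^n$, until it ends at a point $z^i\in\Gamma_n$. At a point $y'$ more than $M$ from $H_n$, take a step in $U_i$. At any other point, take a step in a set $U_j$ for which $y'+U_j$ misses $D^n$. Such a $j$ exists because $y'\notin D^n$.

By the choice of $y$, all these paths stay within $3L_n$ of a single cluster of $\Gamma_n$. Each therefore has at most $8ML_n$ points. By $(*)$, the $i$th path changes its $i$th coordinate by less than $L_n$. The endpoints $z^i$ are within $L_n$ of one another, so $|y-z^1|\le2L_n$. This is a contradiction.

{\it Filling a corner.} Call a site {\it filled} if it is occupied or in $D$. Let $n(y)$ be the least $n$ such that $y$ is more than $3L_j$ from $E_j$ for all $j\ge n$. It is almost surely finite. Put $\ell(y)=\max(\ell_0,L_{n(y)})$, with $\ell_0=\ell_0(d)$ chosen below. We claim:

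\smallskip
\noindent$(**)$ If, for some half $U$, all the points $y+\sum_{v\in U}t_vv$ are filled, where the integers $0\le t_v\le\ell(y)$ are not all zero, then $y$ is filled.
\smallskip

If $U$ is not linear, Gordan's theorem of the alternative gives a relation $\sum t_vv=0$ with non-negative integers not all zero. We choose $\ell_0$ to bound the coefficients of one such relation for each of these halves. The claim is then trivial.

Let $U$ be linear, and suppose $y$ is not filled. Then $y$ is unoccupied and outside $D_U$. Any such site is good, and for some $i$ its translates by $U_i$ all avoid $D_U$. By (iii), one of them is again unoccupied. Repeating this, we get a $U$-path of $L_{n(y)}/M$ unoccupied points following $y$. By hypothesis they lie in $D$. They are within $L_{n(y)}$ of $y$, so they lie in $H_{n(y)}$. This contradicts $(*)$.

{\it Nuclei.} In the rest of the proof $d$ and $p$ are fixed. We call a sequence {\it rapid} if it decays faster than every power. The events considered are increasing in the bad set and decreasing in the marks. The truncation of such an event at radius $t$ is obtained by declaring all sites beyond distance $t$ marked and not bad. The event is {\it almost local} if its difference from this truncation has rapid cost as $t\to\infty$. By the bound on $q_n$, the events $\ell(0)>n$ have rapid cost, and are almost local uniformly in $n$.

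Choose $v_1,\dots,v_k$, one from each pair $\pm v$ in $V$. Let $\pi:\Z^k\to\Z^d$ send the basis vector ${\bf e}_j$ to $v_j$. This map is onto. We transfer $\ell$, and the property of being filled, to $\Z^k$ by means of $\pi$.

For $I\subset\{1,\dots,k\}$ we define $I$-nuclei by induction. Every point is a $\emptyset$-nucleus. For $I\ne\emptyset$, a point $z$ is an $I$-nucleus if a ball around $\pi z$ is entirely marked, and the two conditions below hold for all $n\ge n_I$. Here $n_I\ge3^k$ is a constant, and the ball is large enough for (ii) to fill $z+[-n_I,n_I]^I$.

\smallskip
\noindent($\alpha$) $\ell\le n$ on $z+[-n-1,n+1]^I$.

\noindent($\beta$) For all distinct $i,j\in I$ and all signs, the segment $z\pm(n+1){\bf e}_j\pm t{\bf e}_i$, $0\le t\le n/3^k$, contains an $(I\setminus j)$-nucleus.
\smallskip

We claim that $n_I$ can be chosen so that failure to be an $I$-nucleus is almost local and has cost less than one. Assume this for the proper subsets of $I$. On a segment of $N$ points, select about $\sqrt N$ points at spacing $\sqrt N$. Truncate their failure events at radius $\sqrt N/3$. Submultiplicativity shows that the absence of a nucleus on the segment has rapid cost in $N$.

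Thus failure of ($\alpha$) or ($\beta$) has rapid cost in $n$, and for large $n_I$ the total over $n\ge n_I$ is less than $1/2$. Marking the ball cannot increase this cost. If the ball is marked with probability $p'>0$, failure to be a nucleus has cost at most $1-p'/2$. For almost locality at radius $t$, note that the conditions with $n>\sqrt t$ have rapid total cost. The others involve polynomially many almost local events centered within distance $O(\sqrt t)$. This proves the claim. The estimate for segments also shows that a $\{1,\dots,k\}$-nucleus exists almost surely.

{\it Growth of boxes.} An $I$-box is a product of integer intervals that are single points for $j\notin I$. Call it {\it backed} if there are signs $\epsilon_j$ such that all its translates by $\sum_{j\notin I}t_j\epsilon_j{\bf e}_j$ are filled. Here the integers $t_j$ run from zero to the maximum of $\ell$ on the box, and are not all zero.

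We show by induction on $I$ that a backed $I$-box $Q$ is filled, provided it contains an $I$-nucleus $z$ and its sides in the directions of $I$ have ratios at most $\omega=3^{k-|I|}$. For $I=\emptyset$ this is $(**)$.

Otherwise put $Q_n=Q\cap(z+[-n,n]^I)$. The box $Q_{n_I}$ is filled by the marks. Pass from $Q_n$ to $Q_{n+1}$ by adding one face at a time. A face in direction $j$ is an $(I\setminus j)$-box. It is backed, because its translates with some $t_i>0$, $i\notin I$, lie in the backing of $Q$, and the remaining translates lie in the box already filled, by ($\alpha$). Its sides have between $(n+1)/\omega$ and $3(n+1)$ points, so their ratios are at most $3\omega$. If $|I|\ge2$, it contains one of the segments in ($\beta$), and hence a nucleus. If $|I|=1$, it is a single point. In both cases it is filled by the inductive hypothesis.

For $I=\{1,\dots,k\}$ the backing condition is empty. All cubes centered at a nucleus are therefore filled. So every site of $\Z^d$ is filled, and (\ref{D}) completes the proof. \done

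\section{Hysteresis}

We can now prove Theorem~\ref{main}. With marks present the state is still translation invariant in law, so $\E c_x=2d\,\Pb(0\in\cP)$. Lemmas~\ref{profile}(c), \ref{rule}(iv) and~\ref{growth} give
\begin{equation}\label{density}
\Pb(0\in\cP)\ge p_*-o(1),
\end{equation}
uniformly in the probability $p>0$ of a mark.

Marking a site has the same effect as replacing $h_x$ by $\max(h_x,2d-h)$. Fix $\varepsilon>0$. For $t\le2d-h$ the ratio $\Phi((t-\varepsilon)/\sigma)/\Phi(t/\sigma)$ is continuous, less than one, and tends to zero as $t\to-\infty$. Choose $p>0$ so that $1-p$ exceeds its supremum. The modified field is then stochastically smaller than $h_x+\varepsilon$. By monotonicity, (\ref{density}) holds for the original model in the applied field $h+\varepsilon$. Since $h$ and $\varepsilon$ are arbitrary,
\[
\liminf_{d\to\infty}m(h)\ge m_0\quad(h>1),\qquad
\liminf_{d\to\infty}m(h)\ge-m_0\quad(\hbox{all }h).
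\]
The upper bounds follow from Lemma~\ref{dual}, whose right side tends to zero. If $h<1$, choose $h'$ with $1<h'<2-h$ to get $\limsup m(h)\le-m_0$. If $h>1$, choose any $h'<2-h$ to get $\limsup m(h)\le m_0$. This proves the theorem.

The limiting loop is therefore the rectangle with corners $(\pm J,\pm m_0)$. The coercive field, at which $m(h)$ changes sign, tends to $J$ for every $s<\sqrt{2/\pi}$. The disorder fixes the height of the loop but not its width. On Bethe lattices $h=J$ is the field at the critical point, and the jump moves to a field of order $zJ$ below the critical disorder~\cite{dhar,illa}. On the hypercubic lattice of large dimension the reversal stays at $J$ along the whole transition line.

Every state that is stable against single spin flips lies between the two halves of the major loop. For fixed $|h|>J$ the magnetizations of all such states therefore tend to $m_0\,{\rm sign}(h)$. This includes the ground state, states on minor loops, and states reached from a random initial configuration. Memory of the history survives in the limiting magnetization only for $|h|\le J$.

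The theorem has limits that should be kept in mind. The volume is infinite before $d$ is increased. The nuclei used in the proof are extremely rare, and we make no claim about samples of practical size. The theorem confines the reversal to a range of fields that shrinks to a point. It does not decide whether the reversal is a true discontinuity at a given finite $d$, and that question remains open.

\end{document}
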